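\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\EP}{Erd\H{o}s-P\'osa}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Xx}{\mathcal{X}}

\title{Linear \EP{} bounds for tripods and arborescences\\ in directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a digraph with prescribed sources and sinks, a \emph{tripod} consists of two paths that leave distinct sources, merge, and continue together to a sink. More generally, a \emph{$d$-arborescence} is an in-arborescence that is rooted at a sink and contains at least $d$ sources. Bria\'nski, Hatzel, Okrasa, and Pilipczuk proved the \EP{} property for tripods and conjectured it for $d$-arborescences.

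We determine the optimal bound for tripods: if there are no $k$ vertex-disjoint tripods, then at most $2k-2$ vertices suffice to meet all of them. We also prove the conjecture for every $d$, with the bound $(2d-1)(k-1)$. This is within a factor of two of the optimum for all $d$ and $k$.
\end{abstract}

\section{Introduction}\label{sec:intro}

A family of subgraphs has the \emph{\EP{} property} if the number of vertices needed to meet all its members is bounded in terms of the largest number of disjoint members. The name comes from the theorem of Erd\H{o}s and P\'osa on cycles~\cite{EP}, whose directed counterpart is due to Reed, Robertson, Seymour, and Thomas~\cite{RRST}. The best bounding function is rarely known exactly. Two classical exceptions are Menger's Theorem~\cite{Menger}, where it is $k-1$, and Gallai's theorem on paths joining distinct vertices of a prescribed set~\cite{Gallai}, where it is $2k-2$.

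Bria\'nski, Hatzel, Okrasa, and Pilipczuk~\cite{BHOP} considered branching analogues of the paths in Menger's Theorem. In their terminology, a \emph{migration digraph} is a digraph $D$ equipped with a set $S\subseteq V(D)$ of \emph{sources} and a set $T\subseteq V(D)$ of \emph{sinks}. A \emph{tripod} is the union of
\begin{itemize}
 \item two paths leading from distinct sources to a vertex $c$, the \emph{centre}, and
 \item a path leading from $c$ to a sink,
\end{itemize}
where any two of the three paths have only $c$ in common, and paths of length $0$ are allowed. They proved that tripods have the \EP{} property, and later used this result in their grid theorem for directed immersions~\cite{Potatoes}. The bounding function given by their proof is at least exponential in $k$.

They also proposed a generalisation. A \emph{$d$-arborescence} is an in-arborescence in $D$ whose root is a sink and which contains at least $d$ sources. As far as packing and hitting are concerned, $d=1$ gives $S$-$T$-paths and $d=2$ gives tripods. It is conjectured in~\cite[Section~5]{BHOP} that $d$-arborescences have the \EP{} property for every $d$, and it is shown there that the natural extension of the matroid argument used for tripods fails for $d=3$. We know of no later progress on either the bound or the conjecture.

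Our first result gives the exact bounding function for tripods.

\begin{theorem}\label{thm:main}
For every migration digraph $D$ and every positive integer $k$, either
\begin{itemize}
 \item $D$ contains $k$ vertex-disjoint tripods, or
 \item some set of at most $2k-2$ vertices meets every tripod in $D$.
\end{itemize}
\end{theorem}

Our second result confirms the conjecture, with a bound that is linear in each parameter.

\begin{theorem}\label{thm:arb}
For every migration digraph $D$ and all positive integers $d$ and $k$, either
\begin{itemize}
 \item $D$ contains $k$ vertex-disjoint $d$-arborescences, or
 \item some set of at most $(2d-1)(k-1)$ vertices meets every $d$-arborescence in $D$.
\end{itemize}
\end{theorem}

For a lower bound, take the complete digraph on $dk-1$ vertices and let every vertex be both a source and a sink. It has too few vertices for $k$ disjoint $d$-arborescences, while any $d$ vertices span one. So a hitting set needs $d(k-1)$ vertices. Hence Theorem~\ref{thm:main} is tight for every $k$, and Theorem~\ref{thm:arb} is tight up to a factor smaller than two. For $d=1$, Theorem~\ref{thm:arb} is Menger's Theorem.

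The two proofs are independent of each other, and neither uses the onion harvesting or the matroid intersection on which~\cite{BHOP} relies. They proceed as follows.
\begin{itemize}
 \item We split the vertices of $D$ and view a packing of tripods as a tiling of the resulting nodes. Grouping nodes into odd sets, called \emph{blossoms}, and reserving some paths to the sinks, called \emph{stems}, we get an undirected graph whose matchings yield packings of tripods (Lemma~\ref{lem:lift}).
 \item We choose the stems as short as possible and, subject to this, the blossoms as few as possible. Then the blossoms missed by maximum matchings are pairwise non-adjacent, and each of them that contains a sink also contains a source (Lemmas~\ref{lem:independent} and~\ref{lem:source}). In Section~\ref{sec:main} we read off the hitting set for Theorem~\ref{thm:main} from this structure.
 \item For Theorem~\ref{thm:arb}, we try to add one more arborescence to a maximum packing. The failure exposes a cut with one vertex in each arborescence of the packing (Lemma~\ref{lem:cascade}). We move the roots to this cut, delete the sources behind it, and apply induction (Lemma~\ref{lem:induction}).
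\end{itemize}

Several ingredients come from earlier work. When $S=T$, Theorem~\ref{thm:main} speaks about directed paths between distinct vertices of $S$. It therefore contains Gallai's bound, as well as its analogue in the directed setting studied by Kriesell~\cite{Kriesell}. Splitting vertices to obtain a matching problem is the classical approach to such paths, and shrinking blossoms is the method of Edmonds~\cite{Edmonds}. The additional difficulty with tripods is the path from the centre to the sink, which serves two sources at once. Lemma~\ref{lem:cascade} adapts Gy\H{o}ri's proof of the Gy\H{o}ri-Lov\'asz Theorem~\cite{Gyori,Lovasz}, and we take the word \emph{cascade} from the exposition by Hoyer and Thomas~\cite{HT}. Weighted and directed versions of that theorem and its proof appear in~\cite{CCI,Confluent,HJKM}.

As in~\cite{BHOP}, passing to the line digraph gives an edge version.

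\begin{corollary}\label{cor:edge}
Let $d$ and $k$ be positive integers, and let $D$ be a migration digraph in which sources have in-degree $0$ and out-degree $1$, and sinks have in-degree $1$ and out-degree $0$. If $D$ has no $k$ edge-disjoint $d$-arborescences, then some set of at most $(2d-1)(k-1)$ edges meets all of them. For $d=2$, at most $2k-2$ edges suffice.
\end{corollary}

Indeed, in the line digraph of $D$, let the sources be the edges leaving $S$ and the sinks be the edges entering $T$. A set of edges contains a $d$-arborescence of $D$ exactly when the subgraph it induces in the line digraph contains one. So Theorems~\ref{thm:main} and~\ref{thm:arb} apply.

\section{Preliminaries}\label{sec:prelim}

All graphs are finite and loopless, and paths in digraphs are directed. We abbreviate $X\cup\{x\}$ to $X+x$ and $X\setminus\{x\}$ to $X-x$. An \emph{in-arborescence} is an oriented tree in which every vertex has a path to one distinguished vertex, the \emph{root}. A subgraph of a migration digraph inherits the sources and sinks that it contains.

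We write $\nu_d(D)$ for the largest number of vertex-disjoint $d$-arborescences in $D$, and $\tau_d(D)$ for the least size of a vertex set meeting all of them. A tripod is a $2$-arborescence, and in a $2$-arborescence the paths from two sources to the root form a tripod. So our theorems state that
\[\tau_2(D)\leq 2\nu_2(D)\qquad\text{and}\qquad \tau_d(D)\leq(2d-1)\,\nu_d(D).\]

Call $D$ \emph{normal} if no source has an in-neighbour and no sink has an out-neighbour. It suffices to prove both inequalities for normal digraphs. To see this, add a new vertex $s'$ with the edge $(s',s)$ for each source $s$, and a new vertex $t''$ with the edge $(t,t'')$ for each sink $t$. Let the vertices $s'$ and $t''$ be the sources and sinks of the resulting normal digraph $D'$. Removing the new vertices from a $d$-arborescence of $D'$ leaves a $d$-arborescence of $D$, so $\nu_d(D')\leq\nu_d(D)$. Replacing each new vertex in a hitting set for $D'$ by its only neighbour gives a hitting set for $D$, so $\tau_d(D)\leq\tau_d(D')$.

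Let $M$ be a matching in an undirected multigraph. It \emph{exposes} the vertices that it does not cover. A vertex is \emph{inessential} if some maximum matching exposes it, and \emph{essential} otherwise. An \emph{$M$-path} is a path of even length, possibly $0$, that starts at an exposed vertex and whose edges are alternately outside and inside $M$. \emph{Switching} along it, that is, taking the symmetric difference with $M$, gives a matching of the same size that exposes its last vertex. We need only the following standard facts; see~\cite{LP}.

\begin{lemma}\label{lem:matching}
Let $M$ be a maximum matching. No $M$-alternating path joins two distinct exposed vertices, and a vertex is inessential if and only if some $M$-path ends in it.
\end{lemma}

In particular, an $M$-path that contains an essential vertex leaves it by an edge of $M$.

\section{Packing tripods}\label{sec:packing}

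Throughout this section and the next, $D$ is a normal migration digraph and
\[\delta:=|S|-2\nu_2(D).\]

\subsection{Tiles and blossoms}

Every vertex $v$ of $D$ gets a \emph{plus-node} $v^+$, and every vertex $v\notin S$ also gets a \emph{minus-node} $v^-$. A \emph{stem} is a path that ends in a sink and contains no source. For a stem $Q$, let $Q^{\pm}$ be the set of both nodes of all its vertices. A \emph{tile} is a set of nodes of one of two kinds:
\begin{itemize}
 \item a \emph{link} $\{u^+,v^-\}$, where $u=v$ or $(u,v)\in E(D)$;
 \item a \emph{fork} $\{a^+,b^+\}\cup Q^{\pm}$, where $Q$ is a stem and $a,b\notin V(Q)$ are distinct in-neighbours of its start-vertex. We call $a$ and $b$ the \emph{prongs} of the fork.
\end{itemize}
A set of nodes is \emph{tileable} if it is a disjoint union of tiles. The empty set is tileable.

Let $\Tt$ be a family of disjoint tiles. If $\Tt$ contains a link $\{u^+,v^-\}$ with $u\neq v$, we call $u$ the \emph{predecessor} of $v$. Each vertex has at most one predecessor and is the predecessor of at most one vertex. A vertex $a$ is \emph{loose} if $a^+$ lies in no link of $\Tt$ and $a$ lies on the stem of no fork of $\Tt$. A loose vertex is not a predecessor, so following predecessors from $a$ for as long as possible produces a path ending in $a$. We call it the \emph{trace} of $a$.

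The traces of distinct loose vertices are disjoint, and they avoid the stems of the forks of $\Tt$. Moreover,
\begin{equation}\label{eq:trace}\tag{$\star$}
\text{if a trace starts in $v$, then $v\in S$ or $v^-$ lies in no tile of $\Tt$.}
\end{equation}
Indeed, $v$ has no predecessor and lies on no such stem, and $\{v^+,v^-\}\notin\Tt$ because $v$ is either loose or a predecessor.

\begin{lemma}\label{lem:tiles}
Every family of disjoint tiles leaves at least $\delta$ nodes uncovered.
\end{lemma}
\begin{proof}
Suppose that the family has $y$ forks and leaves $p$ plus-nodes and $m$ minus-nodes uncovered. There are $|S|$ more plus-nodes than minus-nodes, so $2y=|S|-p+m$. The $2y$ prongs are loose, and by~\eqref{eq:trace} all but at most $m$ of their traces start in sources. So for at least $y-m$ forks, the stem and the traces of the two prongs form a tripod. These tripods are disjoint, whence $2\nu_2(D)\geq 2y-2m=|S|-p-m$.
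\end{proof}

A \emph{blossom} is a non-empty set $B$ of nodes such that
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
 \item\label{b1} $B-x$ is tileable for every plus-node $x\in B$, and
 \item\label{b2} $B+x$ is tileable for every plus-node $x\notin B$ that forms a link with a node of $B$.
\end{enumerate}
Every single node forms a blossom. Two disjoint blossoms are \emph{linked} if some link has a node in each of them.

\begin{lemma}\label{lem:blossom}
Blossoms have the following properties.
\begin{enumerate}[label=(\roman*)]
 \item\label{bl:odd} Every blossom becomes tileable after removing a suitable node. In particular, it has odd size.
 \item\label{bl:pair} The union of two linked blossoms is tileable.
 \item\label{bl:cycle} Let $B_1,\dots,B_n$ be disjoint blossoms, where $n\geq3$ is odd, such that cyclically consecutive ones are linked. Then their union is a blossom.
\end{enumerate}
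\end{lemma}
\begin{proof}
If a blossom $B$ has a plus-node, then \ref{bl:odd} follows from \ref{b1}. Otherwise take $v^-\in B$. The set $B+v^+$ is tileable by \ref{b2}, and no tile has more minus-nodes than plus-nodes, so $B=\{v^-\}$. The parity statement holds because tiles have even size.

For \ref{bl:pair}, let the link join a plus-node $x\in B$ to a node of $B'$, and tile $B-x$ and $B'+x$.

For \ref{bl:cycle}, note that by \ref{bl:pair} the union of all the blossoms other than any given $B_i$ is tileable. So the union inherits \ref{b1} and \ref{b2} from the sets $B_i$.
\end{proof}

Forks provide a second way to build blossoms.

\begin{lemma}\label{lem:fork}
Let $Q$ be a stem with start-vertex $q$, and let $B$ and $B'$ be disjoint blossoms not containing $q^-$. Suppose that $Q^{\pm}-q^-\subseteq B$, that $B\setminus Q^{\pm}$ is tileable, and that $a^+\in B'$ for some in-neighbour $a$ of $q$. Then $B\cup B'\cup\{q^-\}$ is a blossom.
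\end{lemma}
\begin{proof}
Both $B$ and $B'$ are linked to $\{q^-\}$, so $B+q^-$ and $B'+q^-$ are tileable. This gives \ref{b1} for the union, and it gives \ref{b2} whenever $x$ forms a link with a node of $B\cup B'$.

It remains to consider a node $x=b^+$ outside the union that forms a link with $q^-$. All plus-nodes of $Q$ lie in $B$, so $a$ and $b$ are distinct in-neighbours of $q$ outside $Q$. We use the fork $\{a^+,b^+\}\cup Q^{\pm}$ together with tilings of $B\setminus Q^{\pm}$ and $B'-a^+$.
\end{proof}

For a stem $Q=(q_0,\dots,q_m)$, define
\[B_Q:=Q^{\pm}-q_0^-\qquad\text{and}\qquad \Gamma_Q:=\{q_0^-\}.\]
The set $B_Q$ is a blossom. For $m=0$ it is a singleton. For $m\geq1$ it equals $B_{Q'}\cup\{q_0^+\}\cup\{q_1^-\}$, where $Q'=(q_1,\dots,q_m)$, so we may use induction and Lemma~\ref{lem:fork}.

\subsection{Constructing tripods from matchings}

A \emph{configuration} $(\Bb,\Qq)$ consists of a partition $\Bb$ of all nodes into blossoms and a family $\Qq$ of disjoint stems such that $B_Q,\Gamma_Q\in\Bb$ for every $Q\in\Qq$. For $Q\in\Qq$, we call $B_Q$ a \emph{stem blossom} and $\Gamma_Q$ a \emph{gate}. A member of $\Bb$ is \emph{compound} if it is neither a singleton nor a stem blossom.

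The \emph{graph} of the configuration is the undirected multigraph on the vertex set $\Bb$ with the following edges.
\begin{itemize}
 \item Every link whose nodes lie in different members of $\Bb$ gives a \emph{real} edge between them.
 \item For every $Q\in\Qq$, every in-neighbour $a\notin V(Q)$ of the start-vertex of $Q$ gives a \emph{virtual} edge between $B_Q$ and the member of $\Bb$ containing $a^+$. This edge is \emph{owned} by $Q$.
\end{itemize}
Both ends of a virtual edge contain plus-nodes, so all edges at a gate are real. The gate $\Gamma_Q$ is adjacent to $B_Q$, and also to the other end of every edge owned by $Q$.

\begin{lemma}\label{lem:lift}
Every matching in the graph of a configuration exposes at least $\delta$ blossoms.
\end{lemma}
\begin{proof}
Let $M$ be a maximum matching with the fewest virtual edges. Consider a virtual edge of $M$, say owned by $Q$ and joining $B_Q$ to the blossom $B$ that contains the corresponding node $a^+$. The gate $\Gamma_Q$ is covered by $M$, since otherwise we could replace this edge by a real edge between $B$ and $\Gamma_Q$. So $\Gamma_Q$ is matched to a blossom $B'\notin\{B,B_Q\}$, which contains $b^+$ for another in-neighbour $b\notin V(Q)$ of the start-vertex of $Q$. We tile $B\cup B'\cup B_Q\cup\Gamma_Q$ by the fork $\{a^+,b^+\}\cup Q^{\pm}$ and tilings of $B-a^+$ and $B'-b^+$.

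Different virtual edges of $M$ have different owners, and no edge joins two gates, so these quadruples of blossoms are disjoint. All remaining edges of $M$ are real, and we tile their ends by Lemma~\ref{lem:blossom}\ref{bl:pair}. Finally, we tile every exposed blossom except for one node. The statement now follows from Lemma~\ref{lem:tiles}.
\end{proof}

A configuration is \emph{good} if its graph has a matching that exposes exactly $\delta$ blossoms, and every compound blossom is inessential. By Lemma~\ref{lem:lift}, a matching exposing exactly $\delta$ blossoms is always maximum.

\begin{lemma}\label{lem:exists}
There is a good configuration.
\end{lemma}
\begin{proof}
Take $\nu_2(D)$ disjoint tripods. As $D$ is normal, each contains exactly two sources, and both its paths into the centre have positive length. Let $\Qq$ consist of the paths from the centres to the sinks. Let $\Bb$ consist of the sets $B_Q$ for $Q\in\Qq$ and the singletons of all other nodes. No blossom is compound.

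For every edge $(u,v)$ on the paths into the centres, take the real edge given by $\{u^+,v^-\}$, except that for one of the two edges entering each centre take the corresponding virtual edge. For every vertex $v\notin S$ outside the tripods, take the real edge given by $\{v^+,v^-\}$. This is a matching, and it exposes precisely the blossoms $\{s^+\}$ of the $\delta$ unused sources.
\end{proof}

\subsection{A minimal configuration}

From now on we fix a good configuration $(\Bb,\Qq)$ that minimises $\sum_{Q\in\Qq}|V(Q)|$ and, subject to this, minimises $|\Bb|$. Let $G$ be its graph. We first record that nothing can be shrunk.

\begin{lemma}\label{lem:shrink}
No set $\Oo\subseteq\Bb$ with $|\Oo|\geq2$ has all of the following properties:
\begin{itemize}
 \item the union of $\Oo$ is a blossom;
 \item some maximum matching $M$ of $G$ exposes one member of $\Oo$ and matches the other members among themselves; and
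 \item for every $Q\in\Qq$, the set $\Oo$ contains both or neither of $B_Q$ and $\Gamma_Q$.
\end{itemize}
\end{lemma}
\begin{proof}
Suppose that $\Oo$ is such a set. Replace its members by their union $C$, and discard every stem $Q$ with $B_Q\in\Oo$. This gives a configuration, say with graph $G'$. We show that it is good, which contradicts minimality.

Every edge of $G$ with at most one end in $\Oo$ has a counterpart in $G'$, where an end in $\Oo$ is replaced by $C$. This is clear unless the edge is owned by a discarded stem $Q$, and in that case its end outside $\Oo$ is linked to $\Gamma_Q\subseteq C$. Hence $M$ gives a matching $M'$ of $G'$ that exposes exactly $\delta$ blossoms, including $C$.

Let $B\neq C$ be a compound blossom of the new configuration. It was compound before, so some $M$-path in $G$ ends in $B$. If this path avoids $\Oo$, it gives an $M'$-path. Otherwise it leaves its last member of $\Oo$ by an edge outside $M$, and its part from there on gives an $M'$-path from $C$ to $B$. In both cases $B$ is inessential in $G'$.
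\end{proof}

\begin{lemma}\label{lem:essential}
Every stem blossom is essential.
\end{lemma}
\begin{proof}
Call $Q\in\Qq$ \emph{idle} in a matching if $B_Q$ is matched to $\Gamma_Q$. Suppose the lemma fails. Among the maximum matchings that expose some stem blossom, choose $M$ with the most idle stems, and let $B_Q$ be exposed by $M$.

The gate $\Gamma_Q$ is adjacent to $B_Q$, so $M$ matches it to some blossom $B\neq B_Q$. Thus $B$ contains $a^+$ for an in-neighbour $a$ of the start-vertex of $Q$; in particular, $B$ is not a gate. Matching $\Gamma_Q$ to $B_Q$ instead exposes $B$ and increases the number of idle stems, so $B$ is not a stem blossom either. By Lemma~\ref{lem:fork}, the union of $\Oo:=\{B_Q,\Gamma_Q,B\}$ is a blossom. This contradicts Lemma~\ref{lem:shrink}.
\end{proof}

The next lemma exploits that the stems are as short as possible.

\begin{lemma}\label{lem:shorten}
Let $Q\in\Qq$, and let $M$ be a maximum matching that exposes a blossom $B$ joined to $B_Q$ by a real edge. Then $M$ contains an edge owned by $Q$.
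\end{lemma}
\begin{proof}
Call a matching \emph{$Q$-free} if it has no edge owned by $Q$, and suppose that $M$ is $Q$-free.

We first show that every inessential blossom $C$ is exposed by a $Q$-free maximum matching. Take an $M$-path ending in $C$. If it contains $B_Q$, then by Lemma~\ref{lem:essential} it leaves $B_Q$ by an edge of $M$, and we replace its part up to $B_Q$ by the real edge from $B$. As $B$ is exposed, it does not occur later on the path, so the result is again an $M$-path. All edges owned by $Q$ are incident with $B_Q$, so in either case we have an $M$-path to $C$ without such edges. Switching along it gives the required matching.

Now we shorten $Q=(q_0,\dots,q_m)$. If $m=0$, we remove $Q$ from $\Qq$ and keep $\Bb$. If $m\geq1$, we replace $Q$ by $Q':=(q_1,\dots,q_m)$ and split $B_Q$ into $\{q_0^+\}$, $\Gamma_{Q'}$, and $B_{Q'}$. The new configuration has the same compound blossoms as the old one.

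We claim that every $Q$-free maximum matching of $G$ yields a matching of the new graph that exposes the same blossoms. For $m=0$ this is immediate. For $m\geq1$, let $e$ be the matching edge that covers $B_Q$, and let $Z$ be its other end. The edge $e$ is real or owned by another stem, so it is defined by means of a node $x\in B_Q$.
\begin{itemize}
 \item If $x=q_0^+$, match $Z$ to $\{q_0^+\}$ and $\Gamma_{Q'}$ to $B_{Q'}$.
 \item If $x\in B_{Q'}$, match $Z$ to $B_{Q'}$ and $\{q_0^+\}$ to $\Gamma_{Q'}$.
 \item If $x=q_1^-$, then $Z$ contains the plus-node of an in-neighbour of $q_1$. Match $Z$ to $B_{Q'}$ by an edge owned by $Q'$, and match $\{q_0^+\}$ to $\Gamma_{Q'}$.
\end{itemize}
All other matching edges are kept, which proves the claim.

Applying the claim to $M$, and to $Q$-free maximum matchings exposing the compound blossoms, we see that the new configuration is good. Its stems have fewer vertices in total, a contradiction.
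\end{proof}

\begin{lemma}\label{lem:independent}
Every gate is essential, and no two inessential blossoms are adjacent in $G$.
\end{lemma}
\begin{proof}
Suppose that a maximum matching exposes $\Gamma_Q$. By Lemma~\ref{lem:shorten}, it matches $B_Q$ to some blossom $B$ by an edge owned by $Q$. Matching $B$ to $\Gamma_Q$ instead exposes $B_Q$, contrary to Lemma~\ref{lem:essential}.

Next, suppose that $B$ and $B'$ are inessential and adjacent. Take a maximum matching $M$ exposing $B$ and an $M$-path ending in $B'$. This path starts in $B$, since otherwise the edge $B'B$ would extend it to an alternating path between two exposed blossoms. So it forms an odd cycle with this edge. Every blossom on the cycle is reached by an $M$-path running from $B$ in one of the two directions, and is therefore inessential. Hence the cycle contains no gate and no stem blossom, and so all its edges are real. By Lemma~\ref{lem:blossom}\ref{bl:cycle}, its vertex set contradicts Lemma~\ref{lem:shrink}.
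\end{proof}

\begin{lemma}\label{lem:source}
If an inessential blossom $B$ contains $t^+$ for a sink $t$, then it contains $s^+$ for a source $s$.
\end{lemma}
\begin{proof}
Fix a tiling of $B-t^+$. The vertex $t$ is loose; let $Q$ be its trace and $q$ the start-vertex of $Q$. Then $q^+\in B$, so we are done if $q\in S$. Assume otherwise. Then $Q$ is a stem, and $q^-\notin B$ by~\eqref{eq:trace}. The links along $Q$ cover exactly $Q^{\pm}\setminus\{q^-,t^+\}$. Thus $Q^{\pm}-q^-\subseteq B$, and the other tiles show that $B\setminus Q^{\pm}$ is tileable.

The member of $\Bb$ containing $q^-$ is adjacent to $B$. By Lemma~\ref{lem:independent} it is essential, so it is not compound. It is not a stem blossom, because it contains $q^-$ but not $q^+$. Hence it is $\{q^-\}$. It is not a gate, for otherwise $B$ would be a stem blossom, contrary to Lemma~\ref{lem:essential}.

Let $M$ be a maximum matching exposing $B$. It matches $\{q^-\}$, necessarily by a real edge, to a blossom $B'\neq B$. So $B'$ contains the plus-node of an in-neighbour of $q$. Matching $\{q^-\}$ to $B$ instead shows that $B'$ is inessential. Consequently, $\Oo:=\{B,\{q^-\},B'\}$ contains no stem blossom and no gate. Its union is a blossom by Lemma~\ref{lem:fork}, which contradicts Lemma~\ref{lem:shrink}.
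\end{proof}

\section{Main proof}\label{sec:main}

We now extract a hitting set from the minimal configuration.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M$ be a maximum matching of $G$ with the fewest virtual edges. Let $\Rr$ be the set of last blossoms of those $M$-paths that use only real edges. Let $\Xx$ be the set of blossoms joined to a member of $\Rr$ by a real edge. The members of $\Rr$ are inessential, so by Lemma~\ref{lem:independent} the members of $\Xx$ are essential.

\begin{claim}\label{cl:barrier}
Every member of $\Xx$ is a singleton, and $|\Rr|\geq|\Xx|+\delta$.
\end{claim}
\begin{proof}
Let $Y\in\Xx$ be joined by a real edge to $B\in\Rr$, and let $P$ be an $M$-path of real edges ending in $B$. Switching along $P$ gives a maximum matching $M'$ that exposes $B$ and has the same virtual edges as $M$. If $Y$ were a stem blossom, then by Lemma~\ref{lem:shorten} it would be covered by a virtual edge of $M'$. Replacing that edge by the real edge $BY$ would contradict the choice of $M$. So $Y$ is not a stem blossom. Being essential, it is not compound either, and hence it is a singleton.

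Let $Z$ be the partner of $Y$ in $M$. If $Y$ lies on $P$, then $Z$ follows it on $P$, so $Z\in\Rr$. Otherwise $P$ extends through $Y$ to an $M$-path ending in $Z$. Then $Z$ is inessential, so it is not a stem blossom. Thus the matching edge $YZ$ is real, and again $Z\in\Rr$. We conclude that $\Rr$ contains the partners of all members of $\Xx$, in addition to the $\delta$ exposed blossoms.
\end{proof}

Let $X^+$ and $X^-$ be the sets of vertices $v$ with $\{v^+\}\in\Xx$ and $\{v^-\}\in\Xx$, respectively, so that $|\Xx|=|X^+|+|X^-|$.

Call $B\in\Rr$ \emph{closed} if $v^-\in B$ implies $v^+\in B$. If $B\in\Rr$ is not closed, then some vertex $v$ satisfies $v^-\in B$ and $v^+\notin B$, and the link $\{v^+,v^-\}$ shows that $v\in X^+$. Different blossoms give different vertices $v$. Therefore at least $|\Rr|-|X^+|$ members of $\Rr$ are closed.

An \emph{entry} of a closed blossom $B\in\Rr$ is a vertex $v$ such that $v^+\in B$ and either $v\in S$ or $v^-\notin B$. Every entry belongs to $S\cup X^-$. Since $B$ is closed and has odd size, it has an entry. Choose one, denoted $e_B$, and take it to be a source whenever possible. The chosen entries are distinct. We define
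\[H:=(S\cup X^-)\setminus\{e_B\colon B\in\Rr\text{ is closed}\}.\]
By Claim~\ref{cl:barrier},
\[|H|\leq|S|+|X^-|-\bigl(|\Rr|-|X^+|\bigr)=|S|+|\Xx|-|\Rr|\leq|S|-\delta=2\nu_2(D).\]

\begin{claim}\label{cl:path}
Let $P$ be a path in $D-H$ from a source to a vertex $v$. Then $v^+$ lies in a closed blossom $B\in\Rr$, and $P$ contains $e_B$.
\end{claim}
\begin{proof}
We use induction on the length of $P$. If $v\in S\cup X^-$, then $v\notin H$ means that $v=e_B$ for a closed $B\in\Rr$, and we are done. This covers paths of length $0$. Otherwise, let $u$ be the vertex before $v$ on $P$. By induction, $u^+$ lies in a closed $B\in\Rr$, and $P$ contains $e_B$. As $\{u^+,v^-\}$ is a link and $v\notin X^-$, Claim~\ref{cl:barrier} forces $v^-\in B$. Since $B$ is closed, $v^+\in B$.
\end{proof}

Consider a path in $D-H$ from a source to a sink $t$, and let $B$ be the member of $\Bb$ containing $t^+$. By Claim~\ref{cl:path}, $B$ is a closed member of $\Rr$ and the path contains $e_B$. By Lemma~\ref{lem:source}, some source is an entry of $B$, so $e_B$ is a source. Sources have no in-neighbours, so the path starts in $e_B$.

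The vertex $e_B$ depends only on $t$. Hence in $D-H$ every sink is reachable from at most one source, which means that $H$ meets every tripod.
\end{proof}

\section{Arborescences}\label{sec:arb}

Fix a positive integer $d$. To prove Theorem~\ref{thm:arb} by induction, we allow roots that are not sinks and that need different numbers of sources. For a subgraph $A$ of a migration digraph $D$, let $w(A)$ be the number of sources in $A$.

A \emph{demand} $(R,n)$ consists of a set $R\subseteq V(D)$ and a positive integer $n_r$ for each $r\in R$. A \emph{solution} is a family $(A_r)_{r\in R}$ of disjoint in-arborescences in $D$ such that $A_r$ has root $r$ and $w(A_r)\geq n_r$. The demand is \emph{saturated} if it has a solution, but no solution is disjoint from any $d$-arborescence of $D$.

For a vertex $v$ of an in-arborescence $A$, let $A[v]$ be the in-arborescence formed by the vertices whose path to the root contains $v$. Its root is $v$. The remainder $A-A[v]$ is empty if $v$ is the root of $A$, and otherwise it is an in-arborescence with the same root as $A$.

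\subsection{Cascades}

The following lemma is our variant of Gy\H{o}ri's argument~\cite{Gyori,HT}.

\begin{lemma}\label{lem:cascade}
Let $(R,n)$ be a saturated demand in a normal migration digraph $D$, and let $t\in T\setminus R$. Then there are a solution $(A_r)_{r\in R}$, an in-arborescence $A_t$ with root $t$ that is disjoint from it, and vertices $v_r\in V(A_r)$ for $r\in R$, with the following properties. Writing
\[L_r:=A_r-A_r[v_r],\qquad F:=\{v_r\colon r\in R\},\qquad X:=V(A_t)\cup\bigcup_{r\in R}V(L_r),\]
we have:
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
 \item\label{c1} $w(A_t)\leq d-1$, and $w(L_r)\leq n_r-1$ for every $r\in R$;
 \item\label{c2} every in-neighbour of a vertex of $X$ lies in $X\cup F$.
\end{enumerate}
\end{lemma}
\begin{proof}
In this proof, a \emph{forest} is a solution $(A_r)_{r\in R}$ together with a disjoint in-arborescence $A_t$ rooted at $t$. Forests exist: $t$ is outside $R$ and has no out-neighbour, so it belongs to no solution. By saturation, $w(A_t)\leq d-1$ in every forest.

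A \emph{cascade} in a forest is a possibly empty sequence $u_1,\dots,u_m$ of vertices obtained as follows. Start with $X_0:=V(A_t)$ and $F_0:=R$. The vertex $u_i$ must lie in $A_r$ for some $r\in R$, lie outside $X_{i-1}\cup F_{i-1}$, and have an out-neighbour in $X_{i-1}$. We then put
\[X_i:=X_{i-1}\cup V(A_r-A_r[u_i]),\]
and obtain $F_i$ from $F_{i-1}$ by replacing its vertex in $A_r$ with $u_i$.

By induction on $i$, for each $r\in R$ the set $F_i$ has exactly one vertex $v$ in $A_r$, and $X_i\cap V(A_r)=V(A_r-A_r[v])$. Indeed, a subsequent cascade vertex in $A_r$ must then be a vertex of $A_r[v]$ other than $v$. It also follows that $X_0\subsetneq X_1\subsetneq\dots\subsetneq X_m$, so there are finitely many cascades.

Choose a forest and a cascade for which $(|X_0|,\dots,|X_m|)$ is lexicographically largest, where a sequence counts as larger than its proper prefixes. Let $v_r$ be the vertex of $F_m$ in $A_r$. Then $F=F_m$ and $X=X_m$.

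\begin{claim}\label{cl:attach}
Let $0\leq j\leq m$, and consider any forest in which $u_1,\dots,u_j$ is a cascade with the same sets $X_0,\dots,X_j$. Then no vertex outside this forest has an out-neighbour in $X_j$.
\end{claim}
\begin{proof}
Suppose that $(u,x)$ is an edge with $u$ outside the forest and $x\in X_j$. Let $i$ be the least index with $x\in X_i$. Add $u$ and the edge $(u,x)$ to the arborescence containing $x$. In the resulting forest, $u_1,\dots,u_i$ is a cascade with sets $X_0,\dots,X_{i-1},X_i+u$. This contradicts the lexicographic choice.
\end{proof}

An in-neighbour of $X$ outside $X\cup F$ lies in the chosen forest by Claim~\ref{cl:attach}, so it could be appended to the cascade. This proves \ref{c2}.

For \ref{c1}, suppose that $w(L_r)\geq n_r$. Then $v_r\neq r$, so $v_r=u_i$ for some $i\geq1$. Replacing $A_r$ by $L_r$ gives another forest. None of the removed vertices lies in $X_{i-1}\cup F_{i-1}$, so $u_1,\dots,u_{i-1}$ is still a cascade with the same sets. But now $u_i$ is outside the forest and has an out-neighbour in $X_{i-1}$, contrary to Claim~\ref{cl:attach}.
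\end{proof}

\subsection{Moving the roots}

\begin{lemma}\label{lem:induction}
Let $(R,n)$ be a saturated demand in a normal migration digraph $D$. Then there is a set $H\subseteq V(D)$ that meets every $S$-$R$-path and every $d$-arborescence, and satisfies
\[|H|\leq\sum_{r\in R}(n_r+d-1).\]
\end{lemma}
\begin{proof}
We use induction on $|V(D)|$. If $R$ meets every $d$-arborescence, take $H:=R$. Otherwise, let $A$ be a $d$-arborescence disjoint from $R$, and apply Lemma~\ref{lem:cascade} to its root $t$.

Some $L_r$ is non-empty. For otherwise $F=R$ and $X=V(A_t)$, so \ref{c2} gives $V(A)\subseteq V(A_t)$, contradicting $w(A_t)\leq d-1$.

Let $Z$ be the set of vertices of $D-F$ that have a path in $D-F$ to some $L_r$. Then $Z\neq\emptyset$, every in-neighbour of a vertex of $Z$ lies in $Z\cup F$, and $Z\subseteq X$ by \ref{c2}. Attaching one vertex at a time, extend the non-empty $L_r$ to disjoint in-arborescences $L'_r$, with the same roots, whose vertex sets partition $Z$. If $L_r$ is empty, let $L'_r$ be empty too. All attached vertices come from $A_t$, so \ref{c1} gives
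\begin{equation}\label{eq:weight}\tag{$\star\star$}
w(L'_r)\leq(n_r-1)+(d-1)\qquad\text{for all }r\in R.
\end{equation}

Call $r\in R$ \emph{satisfied} if $w(L'_r)\geq n_r$. Define
\[F_{\mathrm{sat}}:=\{v_r\colon r\text{ is satisfied}\},\qquad D':=D-(Z\cup F_{\mathrm{sat}}),\qquad R':=F\setminus F_{\mathrm{sat}}.\]
For every unsatisfied $r$, put $n'_{v_r}:=n_r-w(L'_r)\geq1$.

\begin{claim}
The demand $(R',n')$ is saturated in $D'$.
\end{claim}
\begin{proof}
For unsatisfied $r$, the arborescence $A_r[v_r]$ avoids $X\cup F_{\mathrm{sat}}$ and contains at least $n_r-w(L_r)\geq n'_{v_r}$ sources. So these arborescences form a solution of $(R',n')$ in $D'$.

Conversely, every solution of $(R',n')$ in $D'$ extends to a solution of $(R,n)$ by adding only vertices of $Z$. If $r$ is satisfied, we use $L'_r$. If $r$ is unsatisfied and $v_r=r$, we keep the arborescence rooted at $r$. For every other $r$, we join the arborescence rooted at $v_r$ to $L'_r$ by the edge of $A_r$ that leaves $v_r$. A $d$-arborescence of $D'$ disjoint from the first solution would be disjoint from its extension, which is impossible because $(R,n)$ is saturated.
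\end{proof}

The digraph $D'$ is normal and has fewer vertices than $D$. Let $H'$ be the set provided by induction for $(R',n')$, and put
\[H:=H'\cup F_{\mathrm{sat}}\cup(Z\cap S).\]
Since the arborescences $L'_r$ partition $Z$, we get
\[|H|\leq\sum_{r\text{ unsatisfied}}\bigl(n'_{v_r}+d-1+w(L'_r)\bigr)+\sum_{r\text{ satisfied}}\bigl(1+w(L'_r)\bigr).\]
Each term of the first sum equals $n_r+d-1$, and by~\eqref{eq:weight} each term of the second is at most $n_r+d-1$. So $H$ has the required size.

Next, consider a path that starts in $S$ and meets $Z\cup F$, and let $y$ be its first vertex in $Z\cup F$. If $y\in Z$, then $y$ is the start-vertex, because all its in-neighbours lie in $Z\cup F$; so $y\in Z\cap S\subseteq H$. If $y\in F_{\mathrm{sat}}$, then $y\in H$. If $y\in R'$, then the prefix ending in $y$ is a path in $D'$ from a source to $R'$, so it meets $H'$. Thus $H$ meets every such path. As $R\subseteq Z\cup F$, this includes all $S$-$R$-paths.

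Finally, in any $d$-arborescence of $D$, consider the paths from its sources to its root. If one of them meets $Z\cup F$, then it meets $H$. Otherwise their union is a $d$-arborescence of $D'$, and it meets $H'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arb}]
We may assume that $D$ is normal. Let $R$ be the set of roots of $\nu_d(D)$ disjoint $d$-arborescences, and put $n_r:=d$ for all $r\in R$. This demand has a solution, and it is saturated by the definition of $\nu_d(D)$. Lemma~\ref{lem:induction} gives $\tau_d(D)\leq(2d-1)\,\nu_d(D)$.
\end{proof}

\section{Possible extensions}

For $d\geq3$, our results place the optimal bounding function between $d(k-1)$ and $(2d-1)(k-1)$, but they do not determine it. For $d=1$ and $d=2$ the lower bound is the right answer. A bound of the same shape is optimal for models of a fixed $d$-vertex tree in undirected graphs, as proved by Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. We therefore propose the following.

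\begin{conjecture}\label{conj:exact}
Every migration digraph $D$ satisfies $\tau_d(D)\leq d\cdot\nu_d(D)$ for every positive integer $d$.
\end{conjecture}

The proof of Lemma~\ref{lem:induction} exceeds this bound in only one place. A root that never becomes satisfied accounts for at most $d$ vertices of the hitting set. A root that becomes satisfied may absorb surplus sources from $A_t$, and we delete all of them. For tripods, blossoms avoid this loss, since every closed blossom keeps one of its entries. A notion of blossom that can keep up to $d-1$ sources would be a natural first step towards Conjecture~\ref{conj:exact}.

\end{document}
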